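\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\T}{\mathbb T}
\newcommand*{\TL}{\mathcal T}
\newcommand*{\SU}{\mathrm{SU}}
\newcommand*{\Un}{\mathrm U}
\newcommand*{\tp}{\mathbin{\top}}
\newcommand*{\conj}[1]{\overline{#1}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[Representations of braided free orthogonal quantum groups]
{A direct approach to the representations of braided free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

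\begin{abstract}
  We give a short proof of the theorems of Meyer and Roy on the fusion
  rules and the monoidal equivalences of braided free orthogonal
  quantum groups.  It treats all degrees of the invariant vector at
  once, and it assumes nothing about the representations of ordinary
  free orthogonal quantum groups or of quantum SU(2).
\end{abstract}

\subjclass[2000]{81R50}
\keywords{braided quantum group, free orthogonal quantum group, fusion
  rules, monoidal equivalence, Temperley--Lieb relations}

\maketitle

\section{Introduction}
\label{sec:introduction}

A free orthogonal quantum group in the sense of Van Daele and
Wang~\cite{VW} is defined by asking that one vector in the tensor
square of a representation be invariant.  The smallest examples are
the quantum groups \(\SU_q(2)\) for real~\(q\).  Meyer and
Roy~\cite{MR} impose the same condition on braided quantum groups over
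the circle group~\(\T\).  Their family also contains the braided
\(\SU_q(2)\) groups for complex~\(q\) from~\cite{KMRW}.  We are going
to compute its representation categories directly from the defining
relations.

We first recall the definition.  Fix \(\zeta\in\T\).  Let~\(V\) be a
Hilbert space of finite dimension \(n\ge2\) with a unitary
representation~\(\pi\) of~\(\T\), and let \(e_1,\dotsc,e_n\) be an
orthonormal basis with \(\pi_w(e_i)=w^{d_i}e_i\) for \(w\in\T\).  Let
\(\omega=\sum\omega_{ij}\,e_i\otimes e_j\) have degree \(d\in\Z\), so
that \(\omega_{ij}=0\) for \(d_i+d_j\ne d\).  The matrix
\(\Omega=(\omega_{ij})\) is required to satisfy
\begin{equation}
  \label{eq:Omega}
  \conj{\Omega}\,\Omega=c\cdot\pi_{\zeta^d}
  \qquad\text{for some }c\in\C^\times.
\end{equation}
In particular, it is invertible.  The \(\mathrm C^*\)-algebra
\(B=A_o(V,\pi,\omega)\) is the universal one generated by the entries
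of a unitary matrix \(u=(u_{ij})\) with
\begin{equation}
  \label{eq:u}
  \sum_{k,l=1}^n\zeta^{d_j(d_k-d_i)}u_{ik}u_{jl}\,\omega_{kl}
  =\omega_{ij}
  \qquad\text{for }1\le i,j\le n.
\end{equation}
This expresses the invariance of~\(\omega\) under the braided tensor
square of~\(u\).  (To get the equivalent linear relation
in~\cite{MR}, multiply on the left by \(\zeta^{d_id_j}u_{im}^*\) and
sum over~\(i\).)  The circle acts on~\(B\) so that~\(u_{ij}\) has
degree \(d_j-d_i\).  The comultiplication is
\(\Delta(u_{ik})=\sum_l j_1(u_{il})j_2(u_{lk})\), where \(j_1,j_2\)
embed~\(B\) into the twisted tensor product \(B\boxtimes_\zeta B\).
Rescaling~\(\omega\) does not affect~\eqref{eq:u}, and we assume
\(\lVert\omega\rVert=1\) throughout.

The irreducible representations will be labelled by the additive
monoid
\[
  \Lambda_d\defeq\{(k,l)\in\N\times\Z : l\equiv dk \bmod 2\},
  \qquad \N=\{0,1,2,\dotsc\},
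\]
which depends only on the parity of~\(d\).

\begin{theorem}
  \label{the:fusion}
  There is a complete list \((r_{k,l})_{(k,l)\in\Lambda_d}\) of
  pairwise inequivalent irreducible representations of
  \(A_o(V,\pi,\omega)\) with \(\conj{r_{k,l}}\cong r_{k,-l}\) and
  \[
    r_{k,l}\tp r_{k',l'}\cong r_{k+k',\,l+l'}\oplus r_{k+k'-2,\,l+l'}
    \oplus\dotsb\oplus r_{\lvert k-k'\rvert,\,l+l'}.
  \]
\end{theorem}

Here~\(\tp\) is the tensor product of representations.  For odd~\(d\),
our labels are the pairs with \(k-l\) even, as in~\cite{MR}.  For
even~\(d\), the labels in~\cite{MR} are \((k,l/2)\in\N\times\Z\).

Now choose a square root~\(\lambda\) of~\(\zeta^d\) and let
\(\tau\defeq c\lambda^d\).  Lemma~\ref{lem:D} will show that~\(\tau\)
is real with \(0<\lvert\tau\rvert\le1/2\).  So exactly one
\(q\in[-1,1]\setminus\{0\}\) solves
\begin{equation}
  \label{eq:q}
  \tau=-\frac{q}{1+q^2}.
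\end{equation}

\begin{theorem}
  \label{the:equivalence}
  Define~\(q\) by~\eqref{eq:q} and let \(p\in[-1,1]\setminus\{0\}\).
  For even~\(d\), \(A_o(V,\pi,\omega)\) is monoidally equivalent to
  \(\SU_p(2)\times\T\) if and only if \(p=q\).  For odd~\(d\), it is
  monoidally equivalent to \(\Un_p(2)\) if and only if \(p=\pm q\).
  The equivalences may be chosen unitary.
\end{theorem}

These are the two main theorems of~\cite{MR}, with the parameter made
explicit and with two necessary amendments.  The hypothesis \(n\ge2\)
is tacit there; for \(n=1\), we would get \(B=\C^2\).  And~\cite{MR}
asserts that the parameter is unique in \([-1,1]\setminus\{0\}\) for
both parities.  For odd~\(d\), it is unique only up to sign because
\(\Un_q(2)\) and \(\Un_{-q}(2)\) are monoidally equivalent.  This
equivalence is known (see~\cite{Mro}), and it also comes out of our
proof.

Meyer and Roy first treat \(d=0\).  They write the bosonisation
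of~\(B\) as a crossed product of an ordinary free orthogonal quantum
group and apply the theorems of Banica~\cite{Ban} and of Bichon, De
Rijdt and Vaes~\cite{BRV}.  Then they reach even~\(d\) by shifting
degrees and odd~\(d\) by passing to a double cover of~\(\T\).
Habbestad and Neshveyev \cite[Theorem~2.5 and Section~3.2]{HN} give a
conceptual reduction to the ordinary case through transmutation and
cocycle twisting.  This route to the two theorems needs \cite{Ban,BRV}
as well.  For \(d=1\), the bosonisation has the relations of one of
the Hopf algebras of Mrozinski~\cite{Mro}.  He obtains monoidal
equivalences from bi-Galois objects, whose non-vanishing is the hard
step.  Nguyen~\cite{Ngu} develops a braided version of that method.

The proof below makes no reduction to a known case.  The bosonisation
has a character~\(z\) that commutes with the fundamental
representation up to a diagonal unitary~\(D\).  We may multiply~\(D\)
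by any phase, and we choose the phase so that \(D\otimes D\)
fixes~\(\omega\).  Then the intertwiners that insert~\(\omega\) into a
tensor power of~\(V\) obey the Temperley--Lieb relations exactly, for
every \(\zeta\) and~\(d\).  Both theorems follow by using these
relations to reorder words.

Several ingredients are borrowed.  The generators \(z\) and~\(t\) in
Section~\ref{sec:bosonisation} and the use of the representations
\(z^m t^{\tp k}\) come from~\cite{MR}; we rederive what we need.
Combining Tannaka--Krein duality with the Temperley--Lieb relations is
Banica's method~\cite{Ban}, and monoidal equivalences are built by
matching such generators in~\cite{BRV}; see also
\cite[Section~2.5]{NT}.  The spaces~\(H_k\) in
Section~\ref{sec:category} are the usual ranges of the Jones--Wenzl
projections.  The results that we use without proof are general ones:
bosonisation, Woronowicz's Peter--Weyl and Tannaka--Krein theorems,
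and the Clebsch--Gordan formula for the classical group \(\SU(2)\).

\section{The bosonisation}
\label{sec:bosonisation}

Let \(v\) and~\(v'\) be square matrices over a \(\mathrm C^*\)-algebra.
We write \(v\tp v'\) for the matrix with entries \(v_{ik}v'_{jl}\),
and \(\Mor(v,v')\) for the space of scalar matrices~\(T\) with
\(Tv=v'T\).  For representations of an ordinary compact quantum group,
these are the tensor product and the space of intertwiners.

We recall two facts about an arbitrary braided compact quantum group
\((B,\Delta)\) over~\(\T\).  Let \(C=B\rtimes\Z\) be the universal
\(\mathrm C^*\)-algebra generated by~\(B\) and a unitary~\(z\) with
\(bz=\zeta^{\deg b}zb\) for homogeneous \(b\in B\).  First, \(C\) is
a compact quantum group, called the \emph{bosonisation} of~\(B\)
\cite[Corollary~6.5]{MRW}.  Its comultiplication sends~\(z\) to
\(z\otimes z\), and on~\(B\) it is~\(\Delta\) followed by
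\(j_1(b)j_2(b')\mapsto b\otimes z^{\deg b}b'\).  Secondly, a
representation of~\(B\) on a graded Hilbert space, with an orthonormal
basis of degrees~\(g_i\), is a unitary~\((v_{ik})\) with
\(\deg v_{ik}=g_k-g_i\) and
\(\Delta(v_{ik})=\sum_l j_1(v_{il})j_2(v_{lk})\).  The map
\((v_{ik})\mapsto(z^{g_i}v_{ik})\) is an isomorphism from the category
of these representations, with intertwiners of degree zero, to the
category of unitary representations of~\(C\) (see
\cite[Theorem~3.4]{MRmu}, and \cite[Proposition~1.2]{HN} for the
algebraic version).  It respects tensor products, since
\begin{equation}
  \label{eq:tensor}
  z^{g_i}v_{ik}\cdot z^{g'_j}v'_{jl}
  =z^{g_i+g'_j}\cdot\zeta^{g'_j(g_k-g_i)}v_{ik}v'_{jl}
\end{equation}
and the braided tensor product of \(v\) and~\(v'\) has the entries
\(\zeta^{g'_j(g_k-g_i)}v_{ik}v'_{jl}\).

So we may work with the bosonisation~\(C\) of \(A_o(V,\pi,\omega)\).
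Its unitary representations are direct sums of finite-dimensional
irreducible ones.  Hence it suffices to study the category \(\Rep(C)\)
of finite-dimensional unitary representations.  Let
\[
  t_{ij}\defeq z^{d_i}u_{ij},\qquad
  D\defeq\lambda\,\pi_\zeta^{-1}.
\]
Then \(z\) and \(t=(t_{ij})\) are representations of~\(C\), and~\(D\)
is a unitary on~\(V\).

\begin{lemma}
  \label{lem:presentation}
  The \(\mathrm C^*\)-algebra~\(C\) is the universal one generated by
  a unitary~\(z\) and the entries of a unitary matrix~\(t\) such that
  \begin{equation}
    \label{eq:presentation}
    D\in\Mor(z\tp t,\,t\tp z),\qquad \omega\in\Mor(z^d,\,t\tp t).
  \end{equation}
\end{lemma}

\begin{proof}
  The substitution \(t_{ij}=z^{d_i}u_{ij}\) is reversible, and~\(t\)
  is unitary if and only if~\(u\) is.  The first relation reads
  \(t_{ij}z=\zeta^{d_j-d_i}zt_{ij}\), which is the commutation
  relation of the crossed product.  Multiply~\eqref{eq:u} on the left
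  by~\(z^{d_i+d_j}\).  By~\eqref{eq:tensor} and the homogeneity
  of~\(\omega\), the result is
  \(\sum_{k,l}t_{ik}t_{jl}\omega_{kl}=z^d\omega_{ij}\).  This is the
  second relation.
\end{proof}

\begin{lemma}
  \label{lem:D}
  The number~\(\tau\) is real, \(0<\lvert\tau\rvert\le1/n\), and
  \begin{equation}
    \label{eq:D}
    (D\otimes D)\omega=\omega,\qquad
    (\omega^*\otimes1)(D^d\otimes\omega)=\tau\cdot1_V.
  \end{equation}
\end{lemma}

\begin{proof}
  The operator \(D\otimes D\) multiplies~\(\omega\) by
  \(\lambda^2\zeta^{-d}=1\).  We have \(D^de_i=\mu_ie_i\) with
  \(\mu_i=\lambda^d\zeta^{-dd_i}\).  So~\eqref{eq:Omega} gives
  \[
    (\omega^*\otimes1)(D^de_i\otimes\omega)
    =\mu_i\sum_k(\conj\Omega\Omega)_{ik}\,e_k=\tau e_i.
  \]
  Taking the trace yields
  \(n\tau=\sum_{i,j}\mu_i\,\conj{\omega_{ij}}\,\omega_{ji}\).  As
  \(\mu_i\mu_j=1\) whenever \(\omega_{ij}\ne0\), complex conjugation
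  exchanges the summands for \((i,j)\) and \((j,i)\).  Thus the sum is
  real.  Its absolute value is at most \(\lVert\omega\rVert^2=1\) by
  the Cauchy--Schwarz inequality.  And \(\tau\ne0\) because \(c\ne0\).
\end{proof}

\begin{example}
  \label{exa:models}
  Let \(p\in[-1,1]\setminus\{0\}\), \(\zeta=1\), \(n=2\) and
  \[
    \omega=(1+p^2)^{-1/2}(e_1\otimes e_2-p\,e_2\otimes e_1).
  \]
  Then \(c=-p/(1+p^2)\) and~\(z\) is central.  For \(d_1=d_2=0\), we
  have \(d=0\) and \(\tau=c\), and~\eqref{eq:presentation} is the
  standard presentation of \(\SU_p(2)\times\T\).  For \(d_1=0\),
  \(d_2=1\), we have \(d=1\), and~\eqref{eq:presentation} presents
  \(\Un_p(2)\), with~\(z\) as the quantum determinant.  Here the two
  choices \(\lambda=\pm1\) give \(\tau=\pm c\).
\end{example}

\section{The intertwiners}
\label{sec:intertwiners}

For \(x=(k,l)\in\Lambda_d\), let \(m(x)\defeq(l-dk)/2\) and define a
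representation on~\(V^{\otimes k}\) by
\[
  X_x\defeq z^{m(x)}\,t^{\tp k}.
\]
For instance, \(X_{0,2}=z\) and \(X_{1,d}=t\).  The labels are chosen
so that \(\omega\colon X_{0,2d}\to X_{2,2d}\) does not change~\(l\).
The first relation in~\eqref{eq:presentation} implies
\(tz^m=z^mD^mtD^{-m}\) for all \(m\in\Z\).  So for \(x=(k,l)\) and any
\(y\in\Lambda_d\), there is a unitary intertwiner
\[
  J_{x,y}\defeq(D^{m(y)})^{\otimes k}\otimes1
  \in\Mor(X_{x+y},\,X_x\tp X_y).
\]
The additivity of~\(m\) gives
\begin{equation}
  \label{eq:cocycle}
  (J_{x,y}\otimes1)J_{x+y,w}=(1\otimes J_{y,w})J_{x,y+w},\qquad
  J_{0,x}=J_{x,0}=1.
\end{equation}
Write \(S\colon x\to x'\) for a linear map from the space of~\(X_x\)
to that of~\(X_{x'}\).  Given also \(T\colon y\to y'\), let
\[
  S\odot T\defeq J_{x',y'}^*(S\otimes T)J_{x,y}\colon x+y\to x'+y'.
\]
This operation is associative by~\eqref{eq:cocycle}.  It respects
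composition and adjoints, and it maps pairs of intertwiners to
intertwiners.

For \(0\le i\le k\), define the \emph{cup}
\[
  a_i\defeq(D^d)^{\otimes i}\otimes\omega\otimes1^{\otimes(k-i)}
  \colon(k,l)\to(k+2,l).
\]
We omit \(k\) and~\(l\) from the notation.  The adjoint of a cup is a
\emph{cap}.  A \emph{word} is a possibly empty composite of cups and
caps.

\begin{lemma}
  \label{lem:relations}
  Let \(x=(k,l)\) and~\(y\) belong to~\(\Lambda_d\).  The cups satisfy
  \begin{gather}
    \label{eq:shift}
    a_i\odot1_y=a_i,\qquad 1_x\odot a_j=a_{k+j},\\
    \label{eq:TL}
    a_i^*a_i=1,\qquad a_i^*a_{i+1}=\tau,\qquad
    a_i^*a_j=a_{j-2}a_i^*\quad\text{for }j\ge i+2.
  \end{gather}
\end{lemma}

\begin{proof}
  Since \(D\otimes D\) fixes~\(\omega\), we have
  \(a_iD^{\otimes k}=D^{\otimes(k+2)}a_i\).  This gives
  \(a_i\odot1_y=a_i\otimes1=a_i\).  A cup lowers~\(m\) by~\(d\), so
  \(1_x\odot a_j=(D^d)^{\otimes k}\otimes a_j=a_{k+j}\).

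  In each product in~\eqref{eq:TL}, the powers of~\(D\) on the
  first~\(i\) legs cancel.  The first two relations then reduce to
  \(\omega^*\omega=1\) and~\eqref{eq:D}.  As
  \(\omega^*(D^d\otimes D^d)=\omega^*\), both sides of the third
  relation are equal to
  \(1^{\otimes i}\otimes\omega^*\otimes(D^d)^{\otimes(j-i-2)}
  \otimes\omega\otimes1\).
\end{proof}

Let \(\TL(x,y)\) be the linear span of the words from~\(x\) to~\(y\).
By~\eqref{eq:shift}, these spaces are closed under~\(\odot\).  So they
form a strict \(\mathrm C^*\)-tensor category~\(\TL\) with object
set~\(\Lambda_d\) and \(\TL(0,0)=\C\); we do not require direct sums
or subobjects here.  The objects \((0,l)\) are invertible.  The
objects \((1,l)\) and \((1,-l)\) are conjugate: the arrows \(a_0\) and
\(\tau^{-1}a_0\) from \((0,0)\) to \((2,0)\) solve the conjugate
equations because
\begin{equation}
  \label{eq:zigzag}
  (a_0^*\odot1_{(1,\pm l)})(1_{(1,\pm l)}\odot a_0)=a_0^*a_1=\tau.
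\end{equation}
Every object is a tensor product of these and hence has a conjugate.
By~\eqref{eq:cocycle}, \((k,l)\mapsto V^{\otimes k}\) with the
unitaries~\(J_{x,y}\) is a unitary tensor functor from~\(\TL\) to
finite-dimensional Hilbert spaces.

These are the hypotheses of the Tannaka--Krein Theorem
(see~\cite{WorTK} or \cite[Theorem~2.3.2]{NT}, applied after adjoining
direct sums and subobjects).  It provides a compact quantum
group~\(C'\) with unitary representations~\(X'_x\) on the same Hilbert
spaces as the~\(X_x\), such that \(X'_0=1\) and
\begin{equation}
  \label{eq:TK}
  J_{x,y}\in\Mor(X'_{x+y},\,X'_x\tp X'_y),\qquad
  \Mor(X'_x,X'_y)=\TL(x,y).
\end{equation}

\begin{proposition}
  \label{pro:words}
  We have \(\Mor(X_x,X_y)=\TL(x,y)\) for all \(x,y\in\Lambda_d\), and
  each irreducible representation of~\(C\) occurs in some~\(X_x\).
  Thus \(\Rep(C)\) is unitarily monoidally equivalent to the
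  completion of~\(\TL\) under direct sums and subobjects.
\end{proposition}

\begin{proof}
  By~\eqref{eq:shift}, each cup has the form
  \(1_x\odot\omega\odot1_y\) with \(\omega\colon(0,2d)\to(2,2d)\).  So
  all words are intertwiners.

  For the converse, let \(z'\defeq X'_{0,2}\) and
  \(t'\defeq X'_{1,d}\).  Since \(J_{(k,l),y}=1\) if \(k=0\) or
  \(m(y)=0\), \eqref{eq:TK} gives \(X'_x=(z')^{m(x)}(t')^{\tp k}\) for
  \(x=(k,l)\).  Since \(J_{(1,d),(0,2)}=D\) and~\(\omega\) is a cup,
  \eqref{eq:TK} also shows that \(z'\) and~\(t'\)
  satisfy~\eqref{eq:presentation}.  Lemma~\ref{lem:presentation} now
  gives a \({}^*\)-homomorphism \(C\to C'\) that maps~\(X_x\)
  to~\(X'_x\) for all~\(x\).  Hence
  \(\Mor(X_x,X_y)\subseteq\Mor(X'_x,X'_y)=\TL(x,y)\).

  The coefficients of the~\(X_x\) span an algebra that contains
  \(z^{\pm1}\) and all~\(t_{ij}\).  It contains all~\(t_{ij}^*\) as
  well, because \(t_{13}^*\,\omega=t_{23}\,\omega z^{-d}\)
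  and~\(\Omega\) is invertible.  So it is dense in~\(C\).  By the
  orthogonality relations for the Haar state~\cite{WorCMP}, no
  irreducible representation can be disjoint from all~\(X_x\).
\end{proof}

\section{The representation category}
\label{sec:category}

Call a word \emph{ordered} if all its cups stand to the left of all
its caps.  The relations~\eqref{eq:TL} and their adjoints rewrite
every product \(a_i^*a_j\).  Each such step reduces the number of
pairs of a cap and a cup that are in the wrong order.  Therefore,
\emph{every word is a power of~\(\tau\) times an ordered word, and the
  exponent and the ordered word may be computed from the sequence of
  letters alone}.  We deduce both theorems from this.

\begin{proof}[Proof of Theorem~\textup{\ref{the:fusion}}]
  Let \(H_k\subseteq V^{\otimes k}\) be the joint kernel of the caps
  \(a_0^*,\dotsc,a_{k-2}^*\), with \(H_0=\C\) and \(H_1=V\).  This is
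  also the joint kernel of the maps
  \(1^{\otimes i}\otimes\omega^*\otimes1\), and it is preserved
  by~\(D^{\otimes k}\).  Since caps are intertwiners, \(X_{k,l}\)
  restricts to a representation~\(r_{k,l}\) on~\(H_k\).

  Let \(x=(k,l)\) and \(y=(k',l')\).  By Proposition~\ref{pro:words},
  \(\Mor(r_x,r_y)\) is spanned by the compressions of ordered words to
  maps \(H_k\to H_{k'}\).  A non-empty ordered word has a cap on the
  right, which kills~\(H_k\), or a cup on the left, whose range is
  orthogonal to~\(H_{k'}\).  So only the empty word contributes.  Thus
  each~\(r_x\) is zero or irreducible, and \(\Mor(r_x,r_y)=0\) for
  \(x\ne y\).

  The unitary~\(J_{x,y}\) preserves \(H_k\otimes H_{k'}\).  So
  \(r_x\tp r_y\) is equivalent to the restriction of~\(X_{x+y}\) to
  this subspace.  In particular,
  \begin{equation}
    \label{eq:fusion0}
    r_{k,l}\tp r_{k',l'}\cong r_{k+k',\,l+l'}
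    \qquad\text{if }k=0\text{ or }k'=0.
  \end{equation}
  Next let \(k'=1\) and \(k\ge1\), and assume \(H_k\ne0\).  Consider
  the restriction of the last cap~\(a_{k-1}^*\) to \(H_k\otimes V\).
  Its kernel is~\(H_{k+1}\).  Its range lies in~\(H_{k-1}\) because
  \(H_k\subseteq H_{k-1}\otimes V\).  It is not zero: if
  \(0\ne\xi=\sum_i\xi_i\otimes e_i\in H_k\), then
  \((1\otimes\omega^*)(\xi\otimes e_j)=\sum_i\conj{\omega_{ij}}\,\xi_i\)
  is non-zero for some~\(j\) because~\(\Omega\) is invertible.  So it
  maps onto the irreducible representation \(r_{k-1,l+l'}\), and
  \begin{equation}
    \label{eq:fusion1}
    r_{k,l}\tp r_{1,l'}\cong r_{k+1,\,l+l'}\oplus r_{k-1,\,l+l'}.
  \end{equation}
  This gives \(\dim H_{k+1}=n\dim H_k-\dim H_{k-1}\).  As \(n\ge2\),
  induction shows that \(\dim H_k\) is strictly increasing.  Hence
  no~\(r_x\) is zero, and~\eqref{eq:fusion1} holds for all \(k\ge1\).
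  By \eqref{eq:fusion0} and~\eqref{eq:fusion1}, each~\(X_x\) is a
  direct sum of representations~\(r_y\).  So our list is complete by
  Proposition~\ref{pro:words}.

  Finally, let~\(\chi_k\) be the character of the irreducible
  representation of \(\SU(2)\) of dimension \(k+1\), and let~\(w\) be
  the identity character of~\(\T\).  Then \(r_{k,l}\mapsto\chi_kw^l\)
  defines an injective additive map from the representation ring
  of~\(C\) to that of \(\SU(2)\times\T\).  By \eqref{eq:fusion0}
  and~\eqref{eq:fusion1}, it respects right multiplication by the
  elements \(r_{0,l}\) and~\(r_{1,l}\), and these generate the ring.
  So it is multiplicative, and the Clebsch--Gordan formula gives the
  fusion rules.  They show that \(r_{k,l}\tp r_{k,-l}\) contains the
  trivial representation~\(r_{0,0}\).  Hence
  \(\conj{r_{k,l}}\cong r_{k,-l}\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:equivalence}}]
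  We claim that~\(\TL\) depends only on \(\Lambda_d\) and~\(\tau\).
  Composition and adjoints of words are formal operations, and so
  is~\(\odot\) by~\eqref{eq:shift}.  It remains to see that~\(\tau\)
  determines the linear relations among words.  Let~\(S\) be a linear
  combination of words from \((k,l)\) to \((k',l)\).  The vector
  \[
    \varrho\defeq a_{k-1}\dotsm a_1a_0\colon
    \C\to V^{\otimes k}\otimes V^{\otimes k}
  \]
  consists of~\(k\) nested copies of~\(\omega\), with unitaries
  applied to some legs.  It is a non-degenerate tensor
  because~\(\Omega\) is invertible.  So \(S=0\) if and only if
  \[
    \varrho^*(S\otimes1)^*(S\otimes1)\varrho=0.
  \]
  Since \(a_i\otimes1=a_i\), the left hand side expands into a linear
  combination of words from~\(\C\) to~\(\C\).  The only ordered word
  of this kind is the empty one.  Hence this number is determined
  by~\(\tau\) and the formal expression for~\(S\).  This proves the
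  claim.

  By Proposition~\ref{pro:words}, two sets of data with the same
  parity of~\(d\) and the same~\(\tau\) therefore have unitarily
  monoidally equivalent representation categories, even if their
  parameters~\(\zeta\) differ.  Comparison with
  Example~\ref{exa:models} gives all the asserted equivalences.

  For the converse, we recover~\(\tau^2\), and~\(\tau\) itself for
  even~\(d\), from the monoidal category \(\Rep(C)\).  Take an
  irreducible~\(X\) whose tensor square has exactly two irreducible
  summands, and let~\(Y\) be conjugate to~\(X\).  By
  Theorem~\ref{the:fusion}, we may assume \(X=X_{1,l}\) and
  \(Y=X_{1,-l}\).  Choose non-zero intertwiners \(R\colon1\to X\tp Y\)
  and \(Q\colon1\to Y\tp X\).  They are unique up to scalars, and they
  have unique left inverses \(R'\) and~\(Q'\) in \(\Rep(C)\).  Viewed
  in~\(\TL\), they are \(R=\alpha a_0\) and \(Q=\beta a_0\) with
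  \(\alpha,\beta\in\C^\times\), so that \(R'=\alpha^{-1}a_0^*\) and
  \(Q'=\beta^{-1}a_0^*\).  By~\eqref{eq:zigzag},
  \[
    (R'\otimes1_X)(1_X\otimes Q)=\frac{\beta}{\alpha}\,\tau,\qquad
    (Q'\otimes1_Y)(1_Y\otimes R)=\frac{\alpha}{\beta}\,\tau.
  \]
  The product of these scalars is~\(\tau^2\), whatever choices we
  make.  If~\(d\) is even, then \((1,0)\in\Lambda_d\), so we may
  require in addition that \(Y=X\) and \(Q=R\).  Then each scalar
  equals~\(\tau\).  Thus any monoidal equivalence
  preserves~\(\tau^2\), and it preserves~\(\tau\) in the even case.
  The function \(p\mapsto-p/(1+p^2)\) is odd and injective on
  \([-1,1]\).  So Example~\ref{exa:models} forces \(p=q\) for
  even~\(d\) and \(p=\pm q\) for odd~\(d\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban}
T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique
  compact libre \(O(n)\)}, C. R. Acad. Sci. Paris S\'er.~I Math.
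\textbf{322} (1996), 241--244.

\bibitem{BRV}
J.~Bichon, A.~De Rijdt, and S.~Vaes, \emph{Ergodic coactions with
  large multiplicity and monoidal equivalence of quantum groups},
Comm. Math. Phys. \textbf{262} (2006), 703--728.

\bibitem{HN}
E.~Habbestad and S.~Neshveyev, \emph{Cocycle twisting of semidirect
  products and transmutation}, arXiv:2304.00494.

\bibitem{KMRW}
P.~Kasprzak, R.~Meyer, S.~Roy, and S.~L. Woronowicz, \emph{Braided
  quantum \(\SU(2)\) groups}, J. Noncommut. Geom. \textbf{10} (2016),
1611--1625.

\bibitem{MRmu}
R.~Meyer and S.~Roy, \emph{Braided multiplicative unitaries as regular
  objects}, Operator Algebras and Mathematical Physics, Adv. Stud.
Pure Math., vol.~80, Math. Soc. Japan, Tokyo, 2019, 153--178.

\bibitem{MR}
R.~Meyer and S.~Roy, \emph{Braided free orthogonal quantum groups},
Int. Math. Res. Not. IMRN, doi:10.1093/imrn/rnaa379; arXiv:1910.13129.

\bibitem{MRW}
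R.~Meyer, S.~Roy, and S.~L. Woronowicz, \emph{Quantum group-twisted
  tensor products of \(\mathrm C^*\)-algebras.~II}, J. Noncommut.
Geom. \textbf{10} (2016), 859--888.

\bibitem{Mro}
C.~Mrozinski, \emph{Quantum groups of \(\mathrm{GL}(2)\)
  representation type}, J. Noncommut. Geom. \textbf{8} (2014),
107--140.

\bibitem{NT}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their
  representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soc.
Math. France, Paris, 2013.

\bibitem{Ngu}
T.~H.~E. Nguyen, \emph{Braided cogroupoids}, arXiv:2606.30165.

\bibitem{VW}
A.~Van Daele and S.~Wang, \emph{Universal quantum groups}, Internat.
J. Math. \textbf{7} (1996), 255--263.

\bibitem{WorCMP}
S.~L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math.
Phys. \textbf{111} (1987), 613--665.

\bibitem{WorTK}
S.~L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix
  pseudogroups. Twisted \(\SU(N)\) groups}, Invent. Math. \textbf{93}
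(1988), 35--76.

\end{thebibliography}

\end{document}
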